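\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cones of divisors on some Quot schemes]
{Cones of Divisors on Some Quot Schemes: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle of large degree on a smooth complex projective
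curve $C$ of genus $g\geqslant 2$, and let $\mc Q_L$ be the scheme of
quotients of $\mc O_C^{\oplus r}$ with rank $k$ and determinant $L$.
For $2\leqslant k\leqslant r-2$, with $k\geqslant 3$ if $g=2$,
Gangopadhyay and Sebastian determined the nef, movable and effective cones
and the canonical class of $\mc Q_L$, and deduced that $\mc Q_L$ is Fano
exactly when $r=2k+1$. We give a short proof of their theorem. Like theirs,
it starts from the known fact that $\mc Q_L$ is a locally factorial variety
with Picard group $\Z^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and write $\mc Q$
for the Quot scheme of quotients of $\mc O_C^{\oplus r}$ having rank $k$ and
degree $d$. Taking determinants gives a morphism
$\det\colon\mc Q\to\Pic^d(C)$. The subject of this article is its fiber
$\mc Q_L$ over a line bundle $L$.

For $C=\mb P^1$, the nef cone of this scheme was found by Str\o mme
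\cite{Str}, the effective cone by Jow \cite{Jow} and the movable cone by
Venkatram \cite{Ve}, and Ito \cite{Ito} showed that it is a Mori dream space.
In higher genus, the irreducibility of $\mc Q$ for $d\gg0$ goes back to
\cite{BDW}, and was extended to quotients of any vector bundle in \cite{PR}.
Gangopadhyay and Sebastian proved in \cite{GS1} that $\mc Q_L$ is locally
factorial with Picard group $\Z^2$, and from this they obtained the theorem
below in \cite{GS2}. More recently, Gangopadhyay and Ito \cite{GI} described
the cones for quotients of any vector bundle and showed that $\mc Q_L$ is a
Mori dream space. Their more general result rests on realizing all the small
modifications of $\mc Q_L$ as moduli spaces of stable pairs.

The line bundles $\alpha$, $\beta_{d+g-1}$ and the curves $D_1$, $D_2$ in the
statement are those of \cite{GS2}. We recall them in Section \ref{sec nef}.

\begin{theorem}[{\cite[Theorem 1.1]{GS2}}]\label{thm intro}
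Suppose that $g\geqslant 3$ and $2\leqslant k\leqslant r-2$, or that $g=2$
and $3\leqslant k\leqslant r-2$. For $d\gg0$ and any $L\in\Pic^d(C)$, the
following hold.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The line bundles $\alpha$ and $\beta_{d+g-1}$ form a basis of
$\Pic(\mc Q_L)$. They are globally generated, neither is ample, and
$$\Nef(\mc Q_L)=\R_{\geqslant0}\,\alpha+\R_{\geqslant0}\,\beta_{d+g-1}\,.$$
The cone of effective curves is spanned by $D_1$ and $D_2$.
\item\label{B} The cones $\Eff(\mc Q_L)$ and $\Mov(\mc Q_L)$ are both equal to
$$\R_{\geqslant0}\big(d(k+1)\alpha-k\beta_{d+g-1}\big)+
\R_{\geqslant0}\big(-d(r-k-1)\alpha+(r-k)\beta_{d+g-1}\big)\,.$$
\item\label{C} The canonical class is
$$\omega_{\mc Q_L}=[d(r-2k-2)+r(g-1)]\alpha+(2k-r)\beta_{d+g-1}\,,$$
and $\mc Q_L$ is Fano if and only if $r=2k+1$.
\end{enumerate}
\end{theorem}

We take from \cite{GS2} four families of test curves, the two rational maps
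from $\mc Q_L$ to moduli spaces of bundles, and the plan of reading off the
answers from intersection numbers. The main step of each part is replaced by
a simpler one.
\begin{itemize}
\item In \ref{A}, the global generation of $\beta_{d+g-1}$ follows from
Cramer's rule. In \cite{GS2} it is proved by degenerating to the fixed points
of a torus action.
\item In \ref{B}, we pull back one nonconstant rational function from each
moduli space. Its divisor of poles is automatically movable, and it spans an
edge of the effective cone. This removes the theta divisors, the computation
of their classes, and the codimension estimates for nonstable kernels and
quotients used in \cite{GS2}; see also Remark \ref{genus two}.
\item In \ref{C}, we identify $\omega_{\mc Q_L}^{-1}$ with a determinant of
cohomology on all of $\mc Q_L$, so the test curves need not avoid the singular
locus. Its degree on them, like that of $\beta_{d+g-1}$, comes from the single
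formula \eqref{degree}.
\end{itemize}
Parts \ref{A}, \ref{B} and \ref{C} are Theorems \ref{thm nef}, \ref{thm eff}
and \ref{thm can}, respectively.

\section{Recollection of known results}\label{sec known}

From now on $g,r,k$ are as in Theorem \ref{thm intro}. We use three statements
from \cite{GS1}, valid for $d\gg0$. All three are also inputs to \cite{GS2}.
We need nothing from their proofs, and we use no result of \cite{GS2} or
\cite{GI}.
\begin{enumerate}
\item\label{flat} \cite[Theorem 6.3]{GS1} The morphism
$\det\colon\mc Q\to\Pic^d(C)$ is flat.
\item\label{normal} \cite[Theorem 8.7]{GS1} The projective scheme $\mc Q_L$ is
an integral, normal and locally factorial local complete intersection.
\item\label{pic} \cite[Theorem 8.9]{GS1} As an abstract group,
$\Pic(\mc Q_L)\cong\Z^2$.
\end{enumerate}
The remaining facts are classical. Here and below, $p_C$ and $p_2$ are the
projections of a product $C\times T$.
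\begin{enumerate}[resume]
\item\label{moduli} \cite[Chapter 5]{New}, \cite{Ses} Stability is an open
condition. For $n\geqslant2$, the stable bundles of rank $n$ and determinant
$L$ have a coarse moduli space $\mc M_n$, which is an irreducible variety of
dimension $(n^2-1)(g-1)>0$. A semistable bundle of slope greater than $2g-1$
is globally generated and has $H^1=0$.
\item\label{tangent} \cite[\S5]{Gro} The tangent space of $\mc Q$ at a quotient
$F$ with kernel $K$ is $\Hom(K,F)$. More generally, if $f\colon T\to\mc Q$
corresponds to a quotient $\mc F_T$ with kernel $\mc K_T$, then
$(f^*\Omega_{\mc Q})^\vee\cong p_{2*}(\mc K_T^\vee\otimes\mc F_T)$.
\item\label{detcoh} \cite{KM} A coherent sheaf $\mc G$ on $C\times T$, flat
over $T$, defines a line bundle $\lambda(\mc G):=\det Rp_{2*}\mc G$ on $T$,
compatibly with base change. If $H^1(\mc G_t)=0$ for all $t$, then
$p_{2*}\mc G$ is a vector bundle with fibers $H^0(\mc G_t)$, and
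$\lambda(\mc G)$ is its determinant.
\end{enumerate}

\section{Notation}

\begin{itemize}
\item Put $s:=r-k$. Thus $k$ and $s$ both lie between $2$ and $r-2$.
\item We take $d>r(2g-1)$, and so large that \eqref{flat}--\eqref{pic} hold.
\item The universal sequence on $C\times\mc Q_L$ is
$0\to\mc K\to\mc O^{\oplus r}\to\mc F\to0$, and $\mc K$ is locally free of
rank $s$. The kernel and the quotient at a closed point are written $K$ and
$F$, so that $\det K\cong L^{-1}$.
\item We write $A\boxtimes B$ for $p_C^*A\otimes p_2^*B$.
\item A divisor is \emph{movable} if the base locus of its linear system has
codimension at least $2$. The convex cones spanned by the effective and by the
movable divisors are $\Eff(\mc Q_L)$ and $\Mov(\mc Q_L)$. Both will turn out
to be closed.
\end{itemize}

\begin{remark}
All degrees will be computed in the Grothendieck ring $K_0(C\times\mb P^1)$,
where we omit the pullback symbols. Put $h:=[\mc O_{\mb P^1}(1)]-1$. The Euler
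sequence gives $[\mc O_{\mb P^1}(-1)]=1-h$, so $h^\vee=-h$ and $h^2=0$. For
$A,B\in K_0(C)$, the projection formula gives
$Rp_{2*}(A+Bh)=\chi(A)+\chi(B)h$. Hence, for $\mc G$ flat over $\mb P^1$,
\begin{equation}\label{degree}
[\mc G]=A+Bh\quad\Longrightarrow\quad\deg\lambda(\mc G)=\chi(B)\,.
\end{equation}
\end{remark}

\section{Nef cone of $\mc Q_L$}\label{sec nef}

The seesaw theorem defines a line bundle $\alpha$ on $\mc Q_L$ by
\begin{equation}\label{def alpha}
\wedge^s\mc K\cong L^{-1}\boxtimes\alpha^{-1}\,.
\end{equation}
Let $M$ be a line bundle of degree $d+g-1$ on $C$. Then $H^1(M)=0$, and so
$H^1(F\otimes M)=0$ for every quotient $F$ of $\mc O_C^{\oplus r}$. Put
$$\beta_M:=\det p_{2*}(\mc F\otimes p_C^*M)=\lambda(\mc F\otimes p_C^*M)\,.$$
Theorem \ref{thm nef} will show that this line bundle does not depend on $M$.
It is the one denoted by $\beta_{d+g-1}$ in the Introduction.

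\begin{proposition}\label{generated}
Let $N$ be a line bundle of degree $g-1$ with $H^1(N)=0$, for instance a
general one, and let $M=L\otimes N$. Then $\alpha$ and $\beta_M$ are globally
generated.
\end{proposition}

\begin{proof}
The map $\wedge^s\mc K\to\wedge^s\mc O^{\oplus r}$ is nonzero on every fiber
of $p_2$. By \eqref{def alpha}, it makes $\alpha^{-1}$ a line subbundle of the
trivial bundle with fiber $\Hom(L^{-1},\wedge^s\mc O_C^{\oplus r})$. So
$\alpha$ is the pullback of $\mc O(1)$ under the resulting morphism to
projective space, which is how it is defined in \cite{GS2}.

Now take any point $K\subset\mc O_C^{\oplus r}$ of $\mc Q_L$. Some coordinate
projection $u\colon K\to\mc O_C^{\oplus s}$ is an isomorphism at the generic
point of $C$. By Cramer's rule, so is its adjugate
$${\rm adj}(u)\colon(L^{-1})^{\oplus s}=\mc O_C^{\oplus s}\otimes\det K
\longrightarrow K\,.$$
Twisting by $M$ gives a map $N^{\oplus s}\to K\otimes M$ with torsion
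cokernel, so $H^1(K\otimes M)=0$. Therefore
$H^0(M)^{\oplus r}\to H^0(F\otimes M)$ is onto at every point of $\mc Q_L$.
Thus $p_{2*}(\mc F\otimes p_C^*M)$ is globally generated, and so is its
determinant.
\end{proof}

Let $D=\mb P^1\to\mc Q_L$ be a morphism, with kernel $\mc K_D$ and quotient
$\mc F_D$ on $C\times D$, and let $W\in K_0(C)$. We say that $D$ has
\emph{type} $W$ if
\begin{equation}\label{type}
[\mc K_D]=[K]-Wh\,,\qquad\text{or equivalently}\qquad[\mc F_D]=[F]+Wh\,,
\end{equation}
where $K$ and $F$ are the kernel and the quotient at a point of $D$.

\begin{lemma}\label{numbers}
If $D$ has type $W$, and $W$ has rank $n$ and degree $e$, then
$$\alpha\cdot D=n\,,\qquad\beta_M\cdot D=e+nd$$
for every $M$ of degree $d+g-1$.
\end{lemma}

\begin{proof}
For $x\in C$, the restriction of $\mc K_D$ to $\{x\}\times D$ has class $s-nh$
and determinant $\alpha^{-1}|_D$. This gives the first equality. By
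\eqref{degree} and Riemann--Roch, $\beta_M\cdot D=\chi(W\cdot[M])=e+nd$.
\end{proof}

We now recall the first two curves of \cite{GS2}.

\emph{The curve $D_1$.} Choose $x\in C$ and a subsheaf
$K'\subset\mc O_C^{\oplus r}$ of rank $s$ and determinant $L^{-1}(x)$. For
example, a nonzero section of $L(-x)$ embeds
$L^{-1}(x)\oplus\mc O_C^{\oplus(s-1)}$. As $s\geqslant2$, there is a line
$D_1$ in the projective space of one-dimensional quotients of the fiber of
$K'$ at $x$. The kernel of the tautological surjection
$p_C^*K'\to\C_x\boxtimes\mc O(1)$ defines a morphism $D_1\to\mc Q_L$. This
kernel has class $[K']-[\C_x](1+h)$, so $D_1$ has type $[\C_x]$.

\emph{The curve $D_2$.} A pencil $D_2\subset|L|$ gives a map
$L^{-1}\boxtimes\mc O(-1)\to\mc O$ on $C\times D_2$, injective on every fiber
of $p_2$. The subsheaf
$$\big(L^{-1}\boxtimes\mc O(-1)\big)\oplus\mc O^{\oplus(s-1)}
\subset\mc O^{\oplus s}\subset\mc O^{\oplus r}$$
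defines a morphism $D_2\to\mc Q_L$ of type $[L^{-1}]$.

For these two curves, Lemma \ref{numbers} gives
\begin{equation}\label{dual}
\alpha\cdot D_1=0\,,\quad\beta_M\cdot D_1=1\,,\qquad
\alpha\cdot D_2=1\,,\quad\beta_M\cdot D_2=0\,.
\end{equation}

\begin{theorem}\label{thm nef}
The line bundle $\beta:=\beta_M$ is independent of $M\in\Pic^{d+g-1}(C)$. The
bundles $\alpha$ and $\beta$ form a basis of $\Pic(\mc Q_L)={\rm N}^1(\mc Q_L)$,
are globally generated but not ample, and span $\Nef(\mc Q_L)$. The classes of
$D_1$ and $D_2$ span the cone of effective curves.
\end{theorem}

\begin{proof}
By \eqref{dual}, the homomorphism
$$\Pic(\mc Q_L)\to\Z^2\,,\qquad\gamma\mapsto(\gamma\cdot D_2,\,\gamma\cdot D_1)$$
takes $\alpha,\beta_M$ to the standard basis. It is therefore surjective, and
hence bijective by \eqref{pic}. So $\alpha,\beta_M$ is a basis, $\beta_M$ does
not depend on $M$, and a numerically trivial line bundle is trivial.

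By Proposition \ref{generated}, $\alpha$ and $\beta$ are globally generated,
hence nef. Conversely, if $a\alpha+b\beta$ is nef, its degrees $a$ and $b$ on
$D_2$ and $D_1$ are nonnegative. This determines the nef cone, and $\alpha$
and $\beta$ are not ample because they lie on its boundary. Finally, any curve
$\Gamma$ is numerically equivalent to
$(\beta\cdot\Gamma)D_1+(\alpha\cdot\Gamma)D_2$, and both coefficients are
nonnegative.
\end{proof}

\section{Effective cone}

The other two curves come from a standard dimension count; compare
\cite[Lemma 7.12]{GS1}.

\begin{lemma}\label{pencil}
Let $E$ be a semistable bundle of degree $d$ and rank $n\leqslant r-2$. Then
there exist surjections $\mc O_C^{\oplus r}\to E$. Each of them is the
restriction to a fiber of a surjection
$\mc O^{\oplus r}\to E\boxtimes\mc O(1)$ on $C\times\mb P^1$.
\end{lemma}

\begin{proof}
By \eqref{moduli}, $E$ is globally generated, so the evaluation map
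$\Hom(\mc O_C^{\oplus r},E)\to\Hom(\C^r,E|_x)$ is onto for every $x\in C$. In
the target, the maps that are not surjective have codimension $r-n+1$. Letting
$x$ vary, we see that the nonsurjective maps form a closed subset $Z$ of
codimension at least $r-n\geqslant2$ in the projective space of lines in
$\Hom(\mc O_C^{\oplus r},E)$. So there are points outside $Z$, and a general
line through any such point misses $Z$. The tautological map over this line is
the required surjection.
\end{proof}

Inside the open subset of $\mc Q_L$ where $F$ is locally free, let $U_3$ be
the locus where $K^\vee$ is stable, and $U_4$ the locus where $F$ is stable.
Both are open, and there are morphisms
$$\pi_3\colon U_3\to\mc M_s\,,\quad q\mapsto[K^\vee]\,,\qquad\qquad
\pi_4\colon U_4\to\mc M_k\,,\quad q\mapsto[F]\,.$$
A point of $U_4$ is a stable quotient bundle of $\mc O_C^{\oplus r}$ of rank
$k$ and determinant $L$. After dualizing, a point of $U_3$ is such a quotient
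of rank $s$. So Lemma \ref{pencil} shows that $\pi_3$ and $\pi_4$ are
surjective. In particular $U_3$ and $U_4$ are nonempty, hence dense.

The same lemma gives, through \emph{every} point of $U_i$, a curve
$D_i=\mb P^1\to U_i$ that is contracted by $\pi_i$, with
$$\mc K_{D_3}=K\boxtimes\mc O(-1)\,,\qquad\mc F_{D_4}=F\boxtimes\mc O(1)\,.$$
Unlike in \cite{GS2}, we ask nothing about the stability of the quotients
along $D_3$ or of the kernels along $D_4$. The types of these curves are $[K]$
and $[F]$, so Lemma \ref{numbers} gives
\begin{equation}\label{D34}
\alpha\cdot D_3=s\,,\quad\beta\cdot D_3=d(s-1)\,,\qquad
\alpha\cdot D_4=k\,,\quad\beta\cdot D_4=d(k+1)\,.
\end{equation}
In particular, the numerical class of $D_i$ does not depend on any choice.

\begin{proposition}\label{edges}
Let $i\in\{3,4\}$. Every effective divisor $Y$ on $\mc Q_L$ satisfies
$Y\cdot D_i\geqslant0$. There is a movable divisor $H_i$, with nonzero class,
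such that $H_i\cdot D_i=0$.
\end{proposition}

\begin{proof}
All Weil divisors on $\mc Q_L$ are Cartier, by \eqref{normal}. For the first
claim, choose $D_i$ through a point of $U_i$ that is not on $Y$.

For the second, take a nonconstant rational function $\varphi$ on the target
of $\pi_i$, and a nonempty open set $V$ on which it is regular. As $\pi_i$ is
surjective, $\varphi\circ\pi_i$ is a nonconstant rational function on
$\mc Q_L$. Let $H_i$ be its divisor of poles. Since $\mc Q_L$ is normal and
projective, $H_i$ is a nonzero effective divisor, and so its class is nonzero.
It is linearly equivalent to the divisor of zeros, with which it shares no
component, so it is movable. Finally, $H_i$ does not meet the open set
$\pi_i^{-1}(V)$, and this set contains a curve $D_i$. Hence $H_i\cdot D_i=0$.
\end{proof}

\begin{theorem}\label{thm eff}
Put $\theta:=d(k+1)\alpha-k\beta$ and $\theta':=-d(s-1)\alpha+s\beta$. Then
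$$\Mov(\mc Q_L)=\Eff(\mc Q_L)=\R_{\geqslant0}\,\theta+\R_{\geqslant0}\,\theta'\,.$$
\end{theorem}

\begin{proof}
Call the cone on the right $\Sigma$. From \eqref{D34} we get
$$\theta\cdot D_4=\theta'\cdot D_3=0\,,\qquad
\theta\cdot D_3=\theta'\cdot D_4=dr>0\,.$$
Since the Picard rank is $2$, the cone $\Sigma$ consists of the classes that
are nonnegative on both $D_3$ and $D_4$. Proposition \ref{edges} now shows
that $\Eff(\mc Q_L)\subset\Sigma$, and then that $H_4$ and $H_3$ are positive
multiples of $\theta$ and $\theta'$, respectively. Thus
$\Sigma\subset\Mov(\mc Q_L)\subset\Eff(\mc Q_L)\subset\Sigma$.
\end{proof}

\begin{remark}\label{genus two}
We did not need the complement of $U_i$ to have codimension at least $2$, and
in one case it does not. Let $g=2$ and $s=2$, and let $d$ be even. The moduli
space of semistable bundles of rank $2$ and determinant $L$ is then $\mb P^3$,
and the strictly semistable bundles form a quartic surface \cite{NR}. By Lemma
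\ref{pencil}, the open subset of $\mc Q_L$ where $F$ is locally free and
$K^\vee$ is semistable maps onto $\mb P^3$. The preimage of the quartic is a
nonzero divisor that misses $U_3$. So the codimension estimate in Lemma 5.2 of
the arXiv version of \cite{GS2} needs this case excluded. The proof above
covers it along with the others.
\end{remark}

\section{Canonical divisor}

The sheaf $\mc K^\vee\otimes\mc F$ is flat over $\mc Q_L$, so
$\tau:=\lambda(\mc K^\vee\otimes\mc F)$ is a line bundle on all of $\mc Q_L$.
So is $\omega_{\mc Q_L}$, by \eqref{normal}.

\begin{lemma}\label{anticanonical}
We have $\omega_{\mc Q_L}\cong\tau^{-1}$.
\end{lemma}

\begin{proof}
By normality, it is enough to compare the two line bundles on the smooth locus
$X$ of $\mc Q_L$. The morphism $\det$ is flat by \eqref{flat}, so it is smooth
at the points of $X$. Thus $\mc Q$ is smooth along $X$, and there is an exact
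sequence
$$0\to T_X\to T_{\mc Q}|_X\to\mc O_X^{\oplus g}\to0\,.$$
By \eqref{tangent}, the middle term is the direct image of
$\mc K^\vee\otimes\mc F|_{C\times X}$, and $h^0(K^\vee\otimes F)=\dim X+g$ at
every point of $X$. The Euler characteristic is constant, so
$h^1(K^\vee\otimes F)$ is also constant on $X$. It is zero on the nonempty set
$X\cap U_4$, because there $K^\vee\otimes F$ is a quotient of $F^{\oplus r}$
and $H^1(F)=0$. Now \eqref{detcoh} gives
$\tau|_X\cong\det(T_{\mc Q}|_X)\cong\det T_X$.
\end{proof}

\begin{theorem}\label{thm can}
We have
$$\omega_{\mc Q_L}=[d(r-2k-2)+r(g-1)]\alpha+(2k-r)\beta\,.$$
The variety $\mc Q_L$ is Fano, that is, $\omega_{\mc Q_L}^{-1}$ is ample, if
and only if $r=2k+1$.
\end{theorem}

\begin{proof}
Let $D$ be a curve of type $W$, where $W$ has rank $n$ and degree $e$. By
\eqref{type} and the relations $h^\vee=-h$ and $h^2=0$,
$$[\mc K_D^\vee\otimes\mc F_D]=([K^\vee]+W^\vee h)([F]+Wh)
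=[K^\vee\otimes F]+\big([K^\vee]W+W^\vee[F]\big)h\,.$$
The coefficient of $h$ has rank $rn$ and degree $(nd+se)+(nd-ke)$. So
\eqref{degree} gives
$$\tau\cdot D=\big(2d-r(g-1)\big)n+(s-k)e\,.$$
By Lemma \ref{numbers}, $n=\alpha\cdot D$ and $e=(\beta-d\alpha)\cdot D$. A
line bundle is determined by its degrees on $D_1$ and $D_2$, so
$$\tau=\big(2d-r(g-1)\big)\alpha+(s-k)(\beta-d\alpha)\,.$$
As $s-k=r-2k$, Lemma \ref{anticanonical} gives the stated formula.

By Kleiman's criterion and Theorem \ref{thm nef}, $\omega_{\mc Q_L}^{-1}$ is
ample exactly when both coefficients of $\omega_{\mc Q_L}$ are negative. If
$r\leqslant2k$, the coefficient of $\beta$ is nonnegative. If
$r\geqslant2k+2$, the coefficient of $\alpha$ is positive. If $r=2k+1$, the
coefficients are $r(g-1)-d$ and $-1$, and both are negative.
\end{proof}

Theorems \ref{thm nef}, \ref{thm eff} and \ref{thm can} together prove
Theorem \ref{thm intro}.

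\end{document}
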